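\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator\fix{Fix}
\DeclareMathOperator\dis{Dis}
\newcommand\sym{\mathrm{Sym}(n)}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\F{\mathcal F}
\newcommand\eps{\varepsilon}

\title{A fixing theorem and a complete intersection theorem for $r$-wise $t$-intersecting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every family $\A$ of permutations of $n$ points can be replaced by a family $\A^*$, with $|\A|\le 3|\A^*|+n$, in such a way that agreements become common fixed points. The same construction works for every monotone intersection condition, on any number of families. One consequence is that the conjecture of Ellis, Friedgut and Pilpel on $t$-intersecting families holds for all $n$ and $t$, up to a factor of $3$ and an additive term $n$. We then use the construction to obtain an exact result. If $n$ exceeds an absolute constant, then for every $t$ and every $r\ge3$ the largest $r$-wise $t$-intersecting families are, up to translation, of the form ``all permutations that move at most $i$ of $t+ri$ given points''. The case $r=2$ is a recent theorem of Keller, Kupavskii, Lifshitz and Sheinfeld. The proofs are elementary.
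\end{abstract}

\section{Introduction}

A family of sets is \textsl{$t$-intersecting} if any two of its members share at least $t$ elements. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that, for large $n$, a largest $t$-intersecting family of $k$-subsets of $[n]=\{1,\dots,n\}$ consists of all the $k$-sets through $t$ given points. For smaller $n$ other families do better. Frankl~\cite{F78} proposed a list of candidates, and Ahlswede and Khachatrian~\cite{AK} proved that the list is complete.

\begin{theorem}
Let $1\le t\le k\le n$. The maximum size of a $t$-intersecting family of $k$-subsets of $[n]$ is attained by one of the families
$\{S\in\binom{[n]}{k}: |S\cap[t+2i]|\ge t+i\}$, where $0\le i\le (n-t)/2$.
\end{theorem}

Let $\sym$ be the group of permutations of $[n]$, and let $\fix(\sigma)$ be the set of fixed points of $\sigma$. We write $\dis(\sigma_1,\dots,\sigma_r)$ for the set of points at which $\sigma_1,\dots,\sigma_r$ do not all take the same value. A family $\A\subseteq\sym$ is \textsl{$r$-wise $t$-intersecting} if $|\dis(\sigma_1,\dots,\sigma_r)|\le n-t$ for all $\sigma_1,\dots,\sigma_r\in\A$, not necessarily distinct. When $r=2$ we simply say \textsl{$t$-intersecting}. The analogues of Frankl's families are
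\[
\A_i=\{\sigma\in\sym: |\fix(\sigma)\cap[t+ri]|\ge t+(r-1)i\},\qquad 0\le i\le (n-t)/r .
\]
Each $\A_i$ is $r$-wise $t$-intersecting, and so is each of its \textsl{translates} $\alpha\A_i\beta$, where $\alpha,\beta\in\sym$. Put
\[
M(n,t,r)=\max_i|\A_i| .
\]

The problem for $r=2$ goes back to Deza and Frankl~\cite{DF}, who solved it for $t=1$, and for $n$ large in terms of $n-t$. Ellis, Friedgut and Pilpel~\cite{EFP} solved it for $n$ large in terms of $t$, and conjectured that the answer is always $M(n,t,2)$. The known range was extended in a series of papers, including \cite{KZ}, \cite{KLMS}, \cite{Kup} and \cite{Sae}; see also \cite{WL} for pairs of families. This year Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} proved the following theorem by means of spread approximations.

\begin{theorem}\label{kkls}
There is an $n_0$ such that, for $n>n_0$ and $1\le t\le n$, every $t$-intersecting family in $\sym$ has at most $M(n,t,2)$ members.
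\end{theorem}

An older approach is to turn agreements into common fixed points and then use the theory of set systems. Operations for this purpose were introduced by Cameron and Ku~\cite{CK} and by Ku and Renshaw~\cite{KR}. They work well for \textsl{$t$-cycle-intersecting} families, in which any two permutations share $t$ cycles. Meagher and Purdy~\cite{MP} showed that such a family has at most $(n-t)!$ members when $n\ge2t+1$, and Blinovsky~\cite{Bli} determined the maximum for all parameters.

\begin{theorem}\label{bli}
For $1\le t\le n$, every $t$-cycle-intersecting family in $\sym$ has at most $M(n,t,2)$ members.
\end{theorem}

Meagher and Purdy point out why this approach stops short of $t$-intersecting families: one of the known fixing operations can destroy the intersection property, and the other can shrink the family. Our first result gives a fixing operation that preserves all monotone intersection properties and has a small, explicit loss in size.

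\begin{theorem}\label{fixing}
For every $n$, one can assign to each $\A\subseteq\sym$ a family $\A^*\subseteq\sym$ so that the following hold.
\begin{enumerate}
\item $|\A|\le3|\A^*|+n$.
\item Let $r\ge2$, let $\B_1,\dots,\B_r\subseteq\sym$, and let $\pi_p\in\B_p^*$ for each $p$. Then there are $\sigma_p\in\B_p$ such that every point at which $\sigma_1,\dots,\sigma_r$ all agree is a common fixed point of $\pi_1,\dots,\pi_r$.
\end{enumerate}
\end{theorem}

If $\A$ is $t$-intersecting, then $\A^*$ is $t$-cycle-intersecting. Theorem~\ref{bli} therefore gives a bound with no restriction on the parameters.

\begin{corollary}\label{three}
For $1\le t\le n$, every $t$-intersecting family in $\sym$ has at most $3M(n,t,2)+n$ members.
\end{corollary}

We do not remove the loss in Corollary~\ref{three}, so the exact conjecture for $r=2$ and small $n$ is not settled here. For $r\ge3$ and large $n$ the construction does lead to an exact answer, and this is our main result.

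\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, $1\le t<n$ and $r\ge3$, and let $\A\subseteq\sym$ be $r$-wise $t$-intersecting. Then $|\A|\le M(n,t,r)$, with equality if and only if $\A$ is a translate of a largest $\A_i$.

More precisely, put $\theta=\min\{2/3,\ 3r/(n-t)\}$. For every $\eps>0$ there is an $n_0(\eps)$, independent of $r$ and $t$, such that if $n\ge n_0(\eps)$ and
\[
|\A|\ge(\theta+\eps)M(n,t,r),
\]
then $\A$ is contained in a translate of some $\A_i$.
\end{theorem}

Together with Theorem~\ref{kkls}, this solves the $r$-wise $t$-intersection problem in large symmetric groups for all $r$ and $t$. As far as we know, the corresponding problem for $k$-sets is solved only in restricted ranges when $r\ge3$; see \cite{FT} for background. The proofs of Theorems~\ref{fixing} and~\ref{main} use none of the three theorems quoted above.

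\section{Preliminary results}

In Section 2.1 we attach a set system to each family of permutations and prove Theorem~\ref{fixing}. Section 2.2 contains the facts about compression that we need. Section 2.3 studies the set systems that correspond to the families $\A_i$.

A \textsl{complex} is a finite collection of finite sets, called \textsl{faces}, that is closed under taking subsets. The maximal faces are the \textsl{facets}. The \textsl{weight} of a set $S$ is $|S|!$. For a complex $\Gamma$ we let
\[
\Phi(\Gamma)=\sum_{S\text{ a facet of }\Gamma}|S|!\,.
\]
In particular, $\Phi(\emptyset)=0$ and $\Phi(\{\emptyset\})=1$.

\begin{lemma}\label{weight}
Let $\Gamma\subseteq\Gamma'$ be complexes.
\begin{enumerate}
\item $\Phi(\Gamma)\le\Phi(\Gamma')$.
\item If $S\notin\Gamma'$ and every proper subset of $S$ is in $\Gamma$, then
\[
\Phi(\Gamma\cup\{S\})-\Phi(\Gamma)\le\Phi(\Gamma'\cup\{S\})-\Phi(\Gamma').
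\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a new face $S$ is added to a complex that contains all its proper subsets. If $S=\emptyset$, then $\Phi$ increases by $1$. Otherwise it increases by $|S|!-c\,(|S|-1)!$, where $c$ is the number of sets $S\setminus\{x\}$, $x\in S$, that were facets. Since $c\le|S|$, the increase is non-negative. Adding faces one at a time gives the first statement. The second holds because a face of $\Gamma$ that is a facet of $\Gamma'$ is also a facet of $\Gamma$.
\end{proof}

We will often use the first statement in the following form. If $\mathcal S$ is a set of facets of some complex, and each member of $\mathcal S$ is contained in one of the sets $T_1,\dots,T_N$, then
\begin{equation}\label{cover}
\sum_{S\in\mathcal S}|S|!\le\sum_{l=1}^N|T_l|!\,.
\end{equation}

\subsection{Fixing}

Let $W$ be a $j$-subset of $[n]$ and let $\A$ be a family of bijections $W\to[j]$. We define a complex $\Delta(\A)$ of subsets of $W$ by recursion on $j$. The recursion is in the spirit of order shattering~\cite{ARS} and the lex game~\cite{FRR}. Those split a family according to the value at a given position, whereas we split it according to the position of a given value.

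If $\A$ is empty, let $\Delta(\A)=\emptyset$. If $j=0$ and $\A$ is not empty, let $\Delta(\A)=\{\emptyset\}$. Otherwise, for $a\in W$ put
\[
\A[a]=\{\sigma|_{W\setminus\{a\}}:\sigma\in\A,\ \sigma(a)=j\},\qquad \Delta_a=\Delta(\A[a]).
\]
A face $S$ of $\Delta_a$ is \textsl{shared} if $S\setminus\{b\}\in\Delta_b$ for some $b\in W\setminus\{a\}$. The shared faces of $\Delta_a$ form a complex, which we call $\Sigma_a$. Define
\[
\Delta(\A)=\bigcup_{a\in W}\Bigl(\Delta_a\cup\{S\cup\{a\}:S\in\Sigma_a\}\Bigr).
\]
By induction, $\Delta(\A)$ is a complex, it contains $\emptyset$ whenever $\A$ is not empty, and $\B\subseteq\A$ implies $\Delta(\B)\subseteq\Delta(\A)$.

The next two propositions are the basis of the paper. The first says that faces can be realized as disagreements.

\begin{proposition}\label{witness}
Let $r\ge2$, let $\B_1,\dots,\B_r\subseteq\sym$, and let $S_p\in\Delta(\B_p)$ for each $p$. Then there are $\sigma_p\in\B_p$ with
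\[
S_1\cup\dots\cup S_r\subseteq\dis(\sigma_1,\dots,\sigma_r).
\]
\end{proposition}

\begin{proof}
We prove a more general statement by induction on $j$. Let $\B_p$ be a family of bijections $W_p\to[j]$, where the sets $W_p$ may differ, and let $S_p\in\Delta(\B_p)$. We claim that there are $\sigma_p\in\B_p$ that do not all agree at any point of $(\bigcup_pS_p)\cap(\bigcap_pW_p)$. This is clear for $j=0$.

Let $j\ge1$. By definition, for each $p$ there is an $a_p\in W_p$ such that $S_p\setminus\{a_p\}$ is a face of $\Delta(\B_p[a_p])$, and this face is shared if $a_p\in S_p$. Put $c_p=a_p$ and $S_p'=S_p\setminus\{a_p\}$, with one exception. If all the $a_p$ are equal to a point $a$ that lies in some $S_q$, fix one such $q$. Choose $b\ne a$ with $S_q\setminus\{a,b\}\in\Delta(\B_q[b])$, and put $c_q=b$ and $S_q'=S_q\setminus\{a,b\}$ instead.

In every case $S_p'\in\Delta(\B_p[c_p])$ and, since $r\ge2$, we have $S_p\setminus S_p'\subseteq\{c_1,\dots,c_r\}$. Moreover, if the $c_p$ are all equal, then their common value is not in $\bigcup_pS_p$. Apply the induction hypothesis to the families $\B_p[c_p]$ and the faces $S_p'$, and extend the resulting bijections by $\sigma_p(c_p)=j$.

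Let $x\in(\bigcup_pS_p)\cap(\bigcap_pW_p)$. If $x=c_p$ for some $p$, then $c_{p'}\ne x$ for some $p'$, and so $\sigma_p(x)=j\ne\sigma_{p'}(x)$. Otherwise $x$ lies in $\bigcup_pS_p'$ and in every $W_p\setminus\{c_p\}$, and the induction hypothesis applies to $x$.
\end{proof}

The second proposition says that the complex is large.

\begin{proposition}\label{size}
Every family $\A$ of bijections $W\to[j]$ satisfies $|\A|\le\Phi(\Delta(\A))$.
\end{proposition}

\begin{proof}
We may assume that $\A$ is not empty and $j\ge1$. Since $|\A|=\sum_a|\A[a]|$, by induction it is enough to prove that
\begin{equation}\label{step}
\sum_{a\in W}\Phi(\Delta_a)\le\Phi(\Delta(\A)).
\end{equation}

We begin with the shared faces. Let $\Gamma$ be the complex consisting of the sets $S$ and $S\cup\{a\}$, for all $a\in W$ and $S\in\Sigma_a$. Every face of $\Sigma_a$ is contained in $T\setminus\{a\}$ for some facet $T$ of $\Gamma$ with $a\in T$. By \eqref{cover},
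\begin{equation}\label{shared}
\sum_{a\in W}\Phi(\Sigma_a)\le\sum_{T\text{ a facet of }\Gamma}\ \sum_{a\in T}(|T|-1)!\le\Phi(\Gamma).
\end{equation}

Now let $S$ be a face of $\Delta_a$ that is not shared. Then $S\setminus\{b\}\notin\Delta_b$ for all $b\ne a$, and $a\notin S$. It follows that $S\notin\Gamma$ and that $S\notin\Delta_b$ for $b\ne a$. Take all such faces in order of increasing size, and add each one both to its own $\Sigma_a$ and to $\Gamma$. At every stage the enlarged $\Sigma_a$ is a subcomplex of the enlarged $\Gamma$, and the face being added is new to both. By the second part of Lemma~\ref{weight}, each step increases the right side of \eqref{shared} by at least as much as the left side. At the end each $\Sigma_a$ has become $\Delta_a$ and $\Gamma$ has become $\Delta(\A)$. This proves \eqref{step}.
\end{proof}

Let $D_k$ be the number of permutations of a $k$-set that have no fixed point. From $D_k=k!\sum_{l=0}^k(-1)^l/l!$ we get
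\begin{equation}\label{der}
k!\le3D_k\qquad\text{for all }k\ne1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{fixing}]
Define
\[
\A^*=\{\pi\in\sym:[n]\setminus\fix(\pi)\in\Delta(\A)\}.
\]
Then $|\A^*|=\sum_{S\in\Delta(\A)}D_{|S|}$. At most $n$ facets have size $1$, so Proposition~\ref{size} and \eqref{der} give $|\A|\le3|\A^*|+n$. The second statement is Proposition~\ref{witness} with $S_p=[n]\setminus\fix(\pi_p)$.
\end{proof}

\subsection{Compression}

From now on $d=n-t$. We call a complex on $[n]$ \textsl{admissible} if the union of any $r$ of its faces has at most $d$ elements. By Proposition~\ref{witness}, if $\A$ is $r$-wise $t$-intersecting, then $\Delta(\A)$ is admissible.

For $x<y$, the \textsl{compression} $\mathcal C_{x,y}$ replaces each face $S$ with $y\in S$ and $x\notin S$ by $(S\setminus\{y\})\cup\{x\}$, unless that set is already a face. A complex is \textsl{compressed} if no compression changes it. The following facts are standard; see \cite{F87}.
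\begin{itemize}
\item Compression takes complexes to complexes, and preserves the number of faces of each size.
\item It preserves admissibility. Equivalently, it preserves the property that the complements of the faces are $r$-wise $t$-intersecting.
\item It does not increase the number of $k$-sets that lie in a face of size $k+1$.
\item Finitely many compressions turn any complex into a compressed one.
\end{itemize}
By the first and third facts, compression does not decrease the number of facets of any size. Hence it does not decrease $\Phi$.

The next lemma is a form of Frankl's lattice path lemma~\cite{F78,F87}. We include the proof for completeness. Here $[0]=\emptyset$.

\begin{lemma}\label{walk}
Let $S_1,\dots,S_r$ be faces of a compressed admissible complex. Then there is an integer $u$ with $0\le u\le d$ and
\[
u+\sum_{p=1}^r|S_p\setminus[u]|\le d.
\]
\end{lemma}

\begin{proof}
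Suppose not. List the elements of $S_1,\dots,S_r$, with multiplicity, as $x_1\ge x_2\ge\cdots$. For $1\le c\le d+1$, the choice $u=d+1-c$ shows that $x_c$ exists and $x_c\ge d+2-c$. Replace $x_c$ by $d+2-c$ for these $c$, and delete the remaining elements. Each $S_p$ is changed only by deleting elements and lowering the others to distinct values, so it remains a face. The new faces have union $[d+1]$, a contradiction.
\end{proof}

\subsection{Frankl complexes}

In this subsection we assume that $r\ge3$, $t\ge1$ and $d\ge r+2$. Fix $\eps>0$, let $\theta$ be as in Theorem~\ref{main}, and write $M=M(n,t,r)$. The notation $o(M)$ refers to $n\to\infty$ and is uniform in everything except $\eps$.

Put $I=\lfloor d/r\rfloor$. For $0\le i\le I$ let
\[
s_i=d-ri,\qquad k_i=s_i+i,\qquad m_i=n-s_i=t+ri,\qquad f_i=\binom{m_i}{i}k_i!\,.
\]
Note that $k_i\ge k_I\ge d/r$. For a set $K\subseteq[n]$ of size $s_i$, the \textsl{Frankl complex} is
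\[
\F(K,i)=\{S\subseteq[n]:|S\setminus K|\le i\}.
\]
It satisfies $\Phi(\F(K,i))=f_i$. Whenever we write $\F(K,i)$, it is understood that $|K|=s_i$.

For $i<I$, direct calculation gives
\begin{equation}\label{ratio}
\frac{f_{i+1}}{f_i}=\frac{\lambda_i\,m_{i+1}}{(i+1)\,k_i(k_i-1)\cdots(k_i-r+2)},
\qquad
\lambda_i=\prod_{c=1}^{r-1}\frac{m_i+c}{m_i+c-i}\,.
\end{equation}
Since $m_i\ge ri$, each factor of $\lambda_i$ is at most $r/(r-1)$. Thus $1\le\lambda_i\le e$.

\begin{lemma}\label{estimates}
The following estimates hold.
\begin{enumerate}[(a)]
\item $f_i\le3M$ for $0\le i\le I$.
\item If $s_I\ge1$, then $f_I/k_I\le\theta M$.
\item $ri^2f_i/m_i=o(M)$ for $0\le i\le I$.
\item $\sum_{i<I}f_i/k_i=o(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The family $\A_i$ contains every permutation that moves exactly $i$ points of $[m_i]$ and all $s_i$ points outside $[m_i]$. Hence $M\ge\binom{m_i}{i}D_{k_i}$. Since $d\ge r+2$ we have $k_i\ge2$, and \eqref{der} applies.

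(b) Part (a) gives $f_I/k_I\le(3r/d)M$. Write $k=k_I$; here $k\ge3$. If we also count the permutations that fix one chosen point outside $[m_I]$, we obtain $M\ge\binom{m_I}{I}(D_k+D_{k-1})$. The ratio $(k-1)!/(D_k+D_{k-1})$ is $2/3$ for $k=3$, is $6/11$ for $k=4$, and is at most $3/k$ for $k\ge5$. Hence $f_I/k_I\le2M/3$.

(c) Let $i\ge1$. By \eqref{ratio}, part (a) and the inequality $i\le k_i$,
\[
\frac{ri^2f_i}{m_i}=\frac{ri\,\lambda_{i-1}f_{i-1}}{(k_i+1)\cdots(k_i+r-1)}
\le\frac{3e\,rM}{(k_i+2)\cdots(k_i+r-1)}\le\frac{9eM}{k_i+r-2}\,.
\]
As $k_i+r\ge d/r+r\ge2\sqrt d$, this is $O(M/\sqrt d)$. The left side is also at most $3d^2M/(n-d)$. The smaller of these two bounds is $o(M)$.

(d) Consider any sequence of parameters with $n\to\infty$. After passing to a subsequence, we are in one of three cases.

\smallskip\noindent
Case 1: $r\to\infty$. Since $k_{I-j}\ge I+(r-1)j$,
\[
\sum_{i<I}\frac1{k_i}\le\int_0^I\frac{dx}{I+(r-1)x}=\frac{\ln r}{r-1}\,,
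\]
and the claim follows from (a).

\smallskip\noindent
Case 2: $r$ and $d$ are constant. Then $f_i$ has order $n^i$, so $f_i=o(f_I)$ for $i<I$.

\smallskip\noindent
Case 3: $r$ is constant, $d\to\infty$, and $n/d^r$ tends to a limit $c\in[0,\infty]$. Since $k_i\ge d/r$, it is enough to show that $\sum_if_i=o(dM)$. Let $\varphi(x)=x(1-(r-1)x)^{r-1}$ and fix $\delta>0$. By \eqref{ratio}, uniformly for $\delta d\le i<I$,
\[
\frac{f_{i+1}}{f_i}=\frac{c}{\varphi(i/d)}+o(1)\quad\text{if }c<\infty,
\qquad
\frac{f_{i+1}}{f_i}\to\infty\quad\text{if }c=\infty .
\]
(For $c=0$ use $\lambda_im_{i+1}\le en$. For $c>0$ we have $m_i\sim n$ and $\lambda_i\to1$.)

The equation $\varphi(x)=c$ has at most $r$ solutions. The indices for which $i/d$ is within $\delta$ of a solution or of $0$ contribute at most $(r+1)(2\delta d+1)\cdot3M$ to $\sum_if_i$. The other indices form at most $r+1$ intervals. For some constant $\gamma>0$ and all large $n$, on each of these intervals $f_{i+1}/f_i$ stays below $1-\gamma$ or stays above $1+\gamma$. Each interval therefore contributes $O(M/\gamma)$. Since $\delta$ is arbitrary, the claim follows.
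\end{proof}

Let $Y\subseteq[n]\setminus K$. A face of $\F(K,i)$ is \textsl{$Y$-good} if it has exactly $i$ points outside $K$ and none of them is in $Y$.

\begin{lemma}\label{good}
Let $\Gamma$ be a subcomplex of $\F(K,i)$, and let $Y\subseteq[n]\setminus K$ with $|Y|\le ri+1$. The facets of $\Gamma$ that are not $Y$-good have total weight $o(M)$.
\end{lemma}

\begin{proof}
If $i=0$, every face is $Y$-good. Let $i\ge1$. We may assume that $Y$ is not empty. A face that is not $Y$-good is contained in $K\cup P$ for some $i$-set $P\subseteq[n]\setminus K$ that meets $Y$. By \eqref{cover}, the total weight is at most
\[
|Y|\binom{m_i-1}{i-1}k_i!=\frac{|Y|\,if_i}{m_i}\,,
\]
which is $o(M)$ by Lemma~\ref{estimates}(c).
\end{proof}

We call a subcomplex $\Gamma$ of $\F(K,i)$ \textsl{heavy} if either $i<I$ and $\Phi(\Gamma)\ge\eps M/2$, or $i=I$ and $\Phi(\Gamma)\ge(\theta+\eps/2)M$.

\begin{lemma}\label{heavy}
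Let $n$ be large in terms of $\eps$. Let $\Gamma$ be a heavy subcomplex of $\F(K,i)$, and let $Y\subseteq[n]\setminus K$ with $|Y|\le2i+1$. Then $\Gamma$ has $r-1$ faces whose union is $K\cup P$, where $P$ has $(r-1)i$ points and is disjoint from $K\cup Y$.
\end{lemma}

\begin{proof}
We choose facets $S_1,\dots,S_{r-1}$ in turn, with repetition allowed. At step $p$, call a facet \textsl{available} if it is $Y_p$-good, where
\[
Y_p=Y\cup\bigl((S_1\cup\dots\cup S_{p-1})\setminus K\bigr).
\]
Since $|Y_p|\le ri+1$, Lemma~\ref{good} shows that the available facets have total weight $\Phi(\Gamma)-o(M)$ at every step. We always choose an available facet, so it remains only to ensure that $K$ is covered. By \eqref{cover}, the available facets that omit a given point of $K$ have total weight at most $\binom{m_i}{i}(k_i-1)!=f_i/k_i$.

\smallskip\noindent
Case 1: $i=I$. By Lemma~\ref{estimates}(b), at every step each point of $K$ lies in some available facet. Since $|K|=s_I\le r-1$, we can cover the points of $K$ one at a time.

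\smallskip\noindent
Case 2: $i<I$. The sets that have $i$ points outside $K$ and omit exactly $a$ points of $K$ have total weight
\[
\binom{m_i}{i}\binom{s_i}{a}(k_i-a)!\le\frac{f_i}{a!}\le\frac{3M}{a!}\,.
\]
Choose $b$, depending only on $\eps$, so that $3\sum_{a>b}1/a!<\eps/4$. Then we can choose $S_1$ omitting at most $b$ points of $K$. At the second step, the available facets that omit one of these points have total weight at most $bf_i/k_i$. This is $o(M)$ by Lemma~\ref{estimates}(d), so we can choose $S_2$ with $K\subseteq S_1\cup S_2$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first show that an admissible complex of large weight lies in a Frankl complex, and then return to permutations. The classification of faces in the first half of the next proof follows Frankl's lattice path method~\cite{F78}.

\begin{lemma}\label{structure}
Let $r\ge3$ and $d\ge r+2$, and let $n$ be large in terms of $\eps$. If $\Delta$ is admissible and $\Phi(\Delta)\ge(\theta+\eps)M$, then $\Delta\subseteq\F(K,i)$ for some $K$ and $i$.
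\end{lemma}

\begin{proof}
Suppose first that $\Delta$ is compressed. For a face $S$ and $0\le u\le d$ put
\[
h_S(u)=u+r|S\setminus[u]|.
\]
Lemma~\ref{walk} says that any $r$ faces satisfy $\sum_ph_{S_p}(u)\le rd$ for some $u$. In particular $\min_uh_S(u)\le d$ for every face $S$. Note that $h_S(u)=d$ means that $u=s_j$ and $|S\setminus[s_j]|=j$ for some $j$. We divide the facets of $\Delta$ into three types.

\smallskip\noindent
Type 1: $h_S(u)\le d-1$ for some $u$. Let $j=|S\setminus[u]|$. Then $u\le s_j-1$, so $s_j\ge1$ and $S$ has at most $j$ points outside $[s_j-1]$. By \eqref{cover}, for a given $j$ these facets have total weight at most
\[
\binom{m_j+1}{j}(k_j-1)!=\frac{f_j}{k_j}\cdot\frac{m_j+1}{m_j+1-j}\le\frac{f_j}{k_j}\Bigl(1+\frac{2j}{m_j}\Bigr).
\]
By Lemma~\ref{estimates}, the indices $j<I$ together contribute $o(M)$, and $j=I$ contributes at most $\theta M+o(M)$. The facets with $j=I$ belong to $\F([s_I],I)$.

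\smallskip\noindent
Type 2: the minimum of $h_S$ is $d$, and it is attained at two points $s_j$ and $s_{j+a}$ with $a\ge1$. Then $j<I$. The facet $S$ has $j$ points outside $[s_j]$, and contains $a$ of the $ra$ points of $[s_j]\setminus[s_{j+a}]$. Since $k_{j+a}\ge a$ and $k_j=k_{j+a}+(r-1)a$, we have $(k_j-1)!/k_{j+a}!\ge(ra-1)!/a!$. By \eqref{cover}, for given $j$ and $a$ these facets have total weight at most
\[
\binom{m_j}{j}\binom{ra}{a}k_{j+a}!\le\frac{f_j}{k_j}\cdot\frac{ra}{((r-1)a)!}\le\frac{f_j}{k_j}\cdot\frac{3}{2\,(2a-1)!}\,.
\]
The sum over $a$ and $j$ is at most $2\sum_{j<I}f_j/k_j=o(M)$.

\smallskip\noindent
Type 3: the minimum of $h_S$ is $d$, and it is attained at only one point. If $S$ and $T$ are two such facets, then Lemma~\ref{walk} applied to $S,T,\dots,T$ gives a $u$ with $h_S(u)=h_T(u)=d$. So there is a single index $i$ such that all facets of this type belong to $\F([s_i],i)$. If there are none, put $i=I$.

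\smallskip
Let $K=[s_i]$. The facets of $\Delta$ outside $\F(K,i)$ have total weight $o(M)$ if $i=I$, and at most $\theta M+o(M)$ if $i<I$. In both cases $\Delta\cap\F(K,i)$ is heavy. Suppose that a face $T$ of $\Delta$ contains a set $Y$ of $i+1$ points outside $K$. Then $T$ and the $r-1$ faces given by Lemma~\ref{heavy} cover at least
\[
s_i+(r-1)i+(i+1)=d+1
\]
points, a contradiction. Hence $\Delta\subseteq\F(K,i)$.

\smallskip
We now remove the assumption that $\Delta$ is compressed. Compression preserves both hypotheses of the lemma. So it is enough to prove the conclusion for $\Delta$ under the assumption that $\Delta'=\mathcal C_{x,y}(\Delta)$ lies in some $\F(K,i)$. Note that $\Delta'$ is then heavy.

Unless $x\in K$ and $y\notin K$, replacing $x$ by $y$ does not increase the number of points outside $K$, and so $\Delta\subseteq\F(K,i)$. Assume therefore that $x\in K$ and $y\notin K$, and let $K'=(K\setminus\{x\})\cup\{y\}$. Suppose that $\Delta$ has a face $T\notin\F(K,i)$ and a face $T'\notin\F(K',i)$. Every face of $\Delta$ has at most $i$ points outside $K\cup\{y\}$, so the set
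\[
Y=(T\cup T'\cup\{y\})\setminus K
\]
has at most $2i+1$ points. Lemma~\ref{heavy} gives $r-1$ faces of $\Delta'$ with union $K\cup P$, where $|P|=(r-1)i$ and $P$ avoids $K\cup Y$. The faces of $\Delta$ from which they arose cover $K\cup P$ or $K'\cup P$. Adding $T$ in the first case, or $T'$ in the second, we cover at least $d+1$ points with $r$ faces of $\Delta$. This contradiction shows that $\Delta$ lies in $\F(K,i)$ or in $\F(K',i)$.
\end{proof}

For $\beta\in\sym$ and a set $K$ of size $d-ri$, the permutations that differ from $\beta$ in at most $i$ points outside $K$ form a translate of $\A_i$. The complex $\Delta(\A)$ identifies $K$ and $i$. The next lemma recovers $\beta$.

\begin{lemma}\label{large d}
Let $r\ge3$ and $d\ge r+2$, and let $n$ be large in terms of $\eps$. If $\A$ is $r$-wise $t$-intersecting and $|\A|\ge(\theta+\eps)M$, then $\A$ is contained in a translate of some $\A_i$.
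\end{lemma}

\begin{proof}
By Propositions~\ref{witness} and~\ref{size} and Lemma~\ref{structure}, $\Delta(\A)$ is a heavy subcomplex of some $\F(K,i)$.

Call a pair $(U,\sigma_1)$ a \textsl{frame} if $K\subseteq U$, $|U|\ge d-i$ and $U=\dis(\sigma_1,\dots,\sigma_{r-1})$ for some $\sigma_1,\dots,\sigma_{r-1}\in\A$. The intersection condition then gives $|U|\le d$, and
\begin{equation}\label{frame}
|\dis(\rho,\sigma_1)\setminus U|\le d-|U|\le i\qquad\text{for all }\rho\in\A .
\end{equation}
Since $r-1\ge2$, Proposition~\ref{witness} applies to the faces given by Lemma~\ref{heavy}. It produces a frame with $K\cup P\subseteq U$. If $i=0$, then \eqref{frame} already shows that $\A$ lies in a translate of $\A_0$. So assume that $i\ge1$.

We need the following observation. Let $\B\subseteq\A$, let $\sigma\in\sym$, and let $Z\supseteq K$ with $|Z|\le d$. If every member of $\B$ differs from $\sigma$ in at most $i-1$ points outside $Z$, then $|\B|=o(M)$. To see this, apply Proposition~\ref{witness} to the two families $\B$ and $\{\sigma\}$. It shows that every face of $\Delta(\B)$ has at most $i-1$ points outside $Z$, so no face is $(Z\setminus K)$-good. Also $\Delta(\B)\subseteq\Delta(\A)\subseteq\F(K,i)$ and $|Z\setminus K|\le ri$. The observation now follows from Lemma~\ref{good} and Proposition~\ref{size}.

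The observation has two consequences. First, every frame has $|U|=d-i$. Otherwise, by \eqref{frame}, the observation would apply with $\B=\A$ and $Z=U$. In particular the frames constructed above have $U=K\cup P$. Thus for every set $Y$ of at most $2i+1$ points outside $K$, there is a frame with $U\cap Y=\emptyset$.

Second, if $(U,\sigma)$ and $(U',\sigma')$ are frames and $y\notin U\cup U'$, then $\sigma(y)=\sigma'(y)$. Otherwise $\A$ is the union of
\[
\{\rho\in\A:\rho(y)\ne\sigma(y)\}\quad\text{and}\quad\{\rho\in\A:\rho(y)\ne\sigma'(y)\}.
\]
By \eqref{frame}, the observation applies to these two families with $Z=U\cup\{y\}$ and $Z=U'\cup\{y\}$ respectively. This would give $|\A|=o(M)$.

For $y\notin K$ we may therefore define $\beta(y)=\sigma(y)$, where $(U,\sigma)$ is any frame with $y\notin U$. Any two points outside $K$ are avoided by a common frame, so $\beta$ is injective. Extend it to a permutation. If some $\rho\in\A$ differed from $\beta$ on a set $Y$ of $i+1$ points outside $K$, then a frame avoiding $Y$ would contradict \eqref{frame}. Hence $\A$ lies in a translate of $\A_i$.
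\end{proof}

The remaining values of $d$ can be treated directly.

\begin{lemma}\label{small d}
Let $r\ge3$ and $d\le r+1$, and let $\A$ be $r$-wise $t$-intersecting. If $d\le r$, then $\A$ lies in a translate of $\A_0$. If $d=r+1$ and $|\A|\ge23$, then $\A$ lies in a translate of $\A_0$ or $\A_1$.
\end{lemma}

\begin{proof}
Let $V$ be the set of points at which the members of $\A$ do not all agree. If $|V|\le d$, then $\A$ lies in a translate of $\A_0$, so assume that $|V|>d$. Start with two members that differ in $w$ points. We can add further members one at a time, each enlarging the set of disagreements until it equals $V$. Hence some $r$ members disagree in at least $\min\{|V|,w+r-2\}$ points. It follows that $w\le d-r+2$ for every pair of members.

If $d\le r$, then distinct members differ by a transposition and so have opposite parity. Thus $|\A|\le2$, which implies $|V|\le d$, a contradiction.

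Let $d=r+1$, so that any two members differ in at most three points. At least $12$ members have the same parity. After a translation, one of them is the identity and the others are $3$-cycles. Two $3$-cycles in $\A$ either move the same three points or share an arc $a\mapsto b$. Fix one of them. At least nine others share an arc with it, so there are $a$ and $b$ such that $\A$ contains the cycle $(a\,b\,x)$ for four values of $x$.

Any $3$-cycle in $\A$ fixes one of these four points $x$. It must share an arc with the corresponding $(a\,b\,x)$, so it maps $a$ to $b$. An odd member of $\A$ is a transposition that differs from each $(a\,b\,x)$ by a transposition, so it equals $(a\,b)$. Thus every member of $\A$ differs from $(a\,b)$ in at most one point other than $b$, and $\A$ lies in a translate of $\A_1$.
\end{proof}

When $d=r+1$ we have $\theta=2/3$ and $M(n,t,r)\ge|\A_1|=n$, so the size condition in Lemma~\ref{small d} holds for large $n$. Lemmas~\ref{large d} and~\ref{small d} therefore prove the second statement of Theorem~\ref{main}. The first statement follows by taking $\eps=1/3$. \qed

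\section{Discussion}

Theorem~\ref{main} gives the exact range in which the stabilizer of $t$ points is a largest family. Fix $r\ge3$, let $n$ be large, and let $d>r$. We have
\[
|\A_0|=d!\qquad\text{and}\qquad|\A_1|=(d-r)!\,\bigl(1+(t+r)(d-r)\bigr).
\]
Suppose that $|\A_1|\le|\A_0|$. Then $d\to\infty$, $t\le(1+o(1))d^{r-1}$ and $f_1\le(1+o(1))d!$. Since $\lambda_im_{i+1}=t+O(d)$, equation \eqref{ratio} gives
\[
\frac{f_{i+1}}{f_i}\le(1+o(1))\frac{(d/k_i)^{r-1}}{i+1}\le\frac12+o(1)\qquad\text{for }1\le i<I .
\]
Hence $|\A_i|\le f_i<d!$ for $i\ge2$. So the maximum size of an $r$-wise $t$-intersecting family is $(n-t)!$ if and only if
\[
d(d-1)\cdots(d-r+1)\ge1+(t+r)(d-r).
\]
For $r=2$ and $d\ge4$, this inequality is the condition $n\ge2t+1$ of \cite{MP}. For $r\ge3$ it holds until $n-t$ is as small as about $n^{1/(r-1)}$.

The stability statement is also stronger than in the pairwise case. For $r=2$, a family must have more than about a $1-1/e$ fraction of the maximum size before it is forced into a translate of some $\A_i$, and this constant is best possible~\cite{KKLS}. For fixed $r\ge3$ and $n-t\to\infty$, Theorem~\ref{main} shows that any positive fraction suffices.

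Some loss in Theorem~\ref{fixing} is unavoidable. In $\mathrm{Sym}(3)$, every even permutation agrees somewhere with every odd one. However, there are no two families of size $3$ in which each member of the first shares a fixed point with each member of the second. We do not know whether the factor $3$ can be replaced by $1+o(1)$ for large families.

Finally, the conjecture of Ellis, Friedgut and Pilpel is not proved here for the values of $n$ left open by Theorem~\ref{kkls}. Section 2.1 applies to that problem without change, but the later arguments use $r\ge3$. In particular, Lemma~\ref{estimates}(c) can fail for $r=2$, and a frame needs at least two permutations. The example in $\mathrm{Sym}(3)$ shows that an exact fixing theorem for all $n$ cannot hold for pairs of families, so its proof would have to use the fact that the family is compared with itself.

\end{document}
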